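\documentclass{amsart}
\usepackage{amssymb,amsmath,cite}
\usepackage{hyperref}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pvar}{pvar}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\ais}{ai-semiring}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
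\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ini}[1]{{}^{\bullet}#1}
\newcommand{\ter}[1]{#1^{\bullet}}
\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\lsep}{\mathsf{sep}}
\newcommand{\lpos}{\mathsf{pos}}
\newcommand{\lzero}{\mathsf{zero}}
\newcommand{\ltop}{\mathsf{top}}

\numberwithin{equation}{section}

\begin{document}

\title[Tarski's problem for additively idempotent semirings]{Tarski's Finite Basis Problem\\ for Additively Idempotent Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite additively idempotent semiring has a finite identity basis. The problem is in fact $\Sigma^0_2$-hard, so that neither the finitely based nor the nonfinitely based finite semirings can be effectively listed. The corresponding problem for pseudovarieties is $\Sigma^0_2$-complete.
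\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

An algebra is \emph{finitely based} if all its identities follow from finitely many of them, and \emph{nonfinitely based} if they do not. Finite groups~\cite{OP64}, finite associative rings~\cite{Kruse73,Lvov73}, and finite lattices~\cite{McK70} are always finitely based, but finite algebras in general need not be. Tarski asked for an algorithm that tells the two kinds of finite algebras apart, and McKenzie~\cite{McK96} proved that there is none. McKenzie's algebras were designed for the purpose, and his theorem leaves open whether such an algorithm exists within a class defined by familiar laws, such as associativity and distributivity.

An \emph{additively idempotent semiring}, or \emph{\ais}, is an algebra $(S;\,+,\cdot)$ in which $(S;\,+)$ is a semilattice, $(S;\,\cdot)$ is a semigroup, and both distributive laws hold. Since Dolinka~\cite{Dol07} found a nonfinitely based finite \ais, much work has gone into classifying finite \ais{}s with respect to the finite basis property. Among those with at most three elements, exactly one, denoted $\mS_7$, is nonfinitely based~\cite{Zhao20,JRZ22}. Recent preprints carry the classification to four elements~\cite{Four26} and to five~\cite{Wang26}, and show that a finite \ais{} is nonfinitely based whenever its variety contains $\mS_7$~\cite{WYW26,YS26}. On the positive side, Gusev and Volkov~\cite{GV26} found finite bases for both series of Catalan semirings, and Wu~\cite{Wu26} used their results to show that every finite \ais{} satisfying $x+xy\approx x\approx x+yx$ is finitely based. Whether the classification can be completed by an algorithm has remained unknown; Tarski's problem for finite semirings is recorded as open in, e.g.,~\cite{WW25}.

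We show that it cannot: \emph{it is undecidable whether a finite \ais{} is finitely based}. More precisely, the problem is hard for the level $\Sigma^0_2$ of the arithmetical hierarchy (Theorem~\ref{thm:main}). Consequently, no effective list of verifiable sufficient conditions covers all finitely based finite \ais{}s, and none covers all nonfinitely based ones.

Section~\ref{sec:words} collects what we need about words and identities. In Section~\ref{sec:programs}, we introduce a simple model of computation, which we call a program. Section~\ref{sec:semiring} assigns a finite \ais{} to every program, and in Section~\ref{sec:fbp} we prove that this semiring is finitely based exactly when the program accepts almost all positive integers. The undecidability results are deduced in Section~\ref{sec:undecidability}. Section~\ref{sec:conclusion} relates our method to earlier work and lists some questions.

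The proofs are elementary. Besides basic universal algebra~\cite{BS81}, they use one lemma from~\cite{GV26} and two classical facts of computability theory, all of which are stated where they are needed.

\section{Words and identities}
\label{sec:words}

\subsection{Polynomials and substitutions}
We largely follow the notation of~\cite{GV26}. Fix a countably infinite set $X$ of \emph{variables}. \emph{Words} over $X$ are nonempty unless we say otherwise. We write $|\bw|$ for the length of a word $\bw$ and $\con(\bw)$ for the set of its variables; $\bw$ is \emph{linear} if no variable occurs in it twice. A \emph{polynomial} is a nonempty finite set of words, usually written as a sum. Under union and elementwise concatenation, polynomials form the free \ais{} on $X$. Its endomorphisms are called \emph{substitutions} and are written on the right. A \emph{word substitution} sends variables to words, and a \emph{renaming} sends variables to variables, not necessarily injectively.

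The \emph{inequality} $\bw\preccurlyeq\bW$, with \emph{lower side} $\bw$ and \emph{upper side} $\bW$, is shorthand for the identity $\bw+\bW\approx\bW$. Deductions are made modulo the \ais{} axioms, so every identity is equivalent to finitely many inequalities. One can say more.

\begin{lemma}[{\cite[Subsection 3.4]{GV26}}]
\label{lem:linear}
Every finite set of identities is equivalent to a finite set of inequalities whose lower sides are linear words.
\end{lemma}

We also use a theorem of Birkhoff (see \cite[Section V.4]{BS81}): for a finite algebra with finitely many operations and any $N$, the identities of the algebra in at most $N$ variables follow from finitely many of them, and these can be computed.

Let $L$ be a set of words. A \emph{preimage} of $L$ is a set of the form
\begin{equation}
\label{eq:preimage}
\{\bu\mid \bp(\bu\varphi)\bs\subseteq L\},
\end{equation}
where $\varphi$ is a substitution and $\bp,\bs$ are possibly empty words. In particular, $L$ is a preimage of itself. The next observation is a form of the well-known description of \ais{} varieties in terms of languages; compare~\cite{KP05}.

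\begin{lemma}
\label{lem:theory}
Given a family of sets of words, write $\bU\equiv\bV$ if every preimage of every set in the family contains either both or neither of the polynomials $\bU,\bV$. Then $\equiv$ is a fully invariant congruence, that is, the set of all identities of some variety.
\end{lemma}

\begin{proof}
Clearly, $\equiv$ is an equivalence that respects addition. A preimage of a preimage of $L$ is an intersection of preimages of $L$. Hence, for a preimage $L'$ of $L$, a polynomial $\bW$, and a substitution $\psi$, each of the conditions $\bW\bU\subseteq L'$, $\bU\bW\subseteq L'$, $\bU\psi\subseteq L'$ says that $\bU$ lies in a certain intersection of preimages of $L$. Thus $\equiv$ respects multiplication and substitutions.
\end{proof}

\subsection{Fragments and splicing}
\label{subsec:fragments}
Fix an integer $\ell\ge12$. A word is \emph{short} if its length is at most $\ell$, and \emph{long} otherwise.

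For each variable $x$, take two new \emph{marked} symbols: the \emph{initial} symbol $\ini{x}$ and the \emph{terminal} symbol $\ter{x}$. For a word $\bu$, the strings $\ini{\bu}$ and $\ter{\bu}$ are obtained by marking its first letter as initial and its last letter as terminal, respectively. If $|\bu|\ge2$, then $\mk{\bu}$ is obtained by doing both. By a \emph{factor} of a string we always mean a block of \emph{at least two} consecutive symbols. A \emph{fragment} is a factor of some $\mk{\bu}$, and a \emph{window} is a fragment of length at most $\ell+1$. A fragment is \emph{terminal} if it ends with a terminal symbol. A string is \emph{over} $Y\subseteq X$ if all its variables, marked or not, lie in $Y$.

A set $D$ of fragments is \emph{closed} if it contains all factors of its members and admits the following rule of \emph{splicing at} a word $\bv$, in which $\bff,\bg$ are nonempty strings:
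\[
\text{if } \bff\bv,\,\bv\bg\in D, \text{ and } |\bv|\ge\ell \text{ or } \bv\bv\in D, \text{ then } \bff\bv\bg\in D.
\]
Two simple facts will be used repeatedly. First, a fragment belongs to a closed set as soon as all windows among its factors do. Second, a factor of $\bff\bv\bg$ that lies in neither $\bff\bv$ nor $\bv\bg$ has the form $\bff_0\bv\bg_0$, where $\bff_0$ is a nonempty suffix of $\bff$ and $\bg_0$ is a nonempty prefix of $\bg$.

Splicing at words of length $\ell$ corresponds to the inequality
\[
\lambda_\ell:\quad y\,x_1\cdots x_\ell\,z'\preccurlyeq y\,x_1\cdots x_\ell\,z+y'x_1\cdots x_\ell\,z'.
\]

\begin{lemma}
\label{lem:locfin}
The variety defined by $\lambda_\ell$ is locally finite.
\end{lemma}

\begin{proof}
There are finitely many short words and windows over a finite set. So it suffices to show that $\lambda_\ell$ implies $\bw\preccurlyeq\bw'$, and by symmetry $\bw\approx\bw'$, whenever $\bw,\bw'$ are long and $\mk{\bw},\mk{\bw'}$ contain the same windows.

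We show by induction that every prefix of $\mk{\bw}$ with at least $\ell+1$ symbols is a prefix of $\mk{\bu}$ for some word $\bu$ such that $\bu\preccurlyeq\bw'$ follows from $\lambda_\ell$. For the prefix of length $\ell+1$, take $\bu=\bw'$. A longer prefix has the form $\ini{\bu_0}\bv a$, where $|\bv|=\ell$ and $a$ is a symbol. By induction, $\bu_0\bv\bu_1\preccurlyeq\bw'$ for some word $\bu_1$. Since the window $\bv a$ occurs in $\mk{\bw'}$, we have $\bw'=\bu_2\bv\bu_3$ for some words $\bu_2,\bu_3$ such that $\ter{\bu_3}$ starts with $a$. Now $\lambda_\ell$ gives $\bu_0\bv\bu_3\preccurlyeq\bu_0\bv\bu_1+\bw'\approx\bw'$, which completes the induction. For the prefix $\mk{\bw}$ itself, the word $\bu$ must be $\bw$.
\end{proof}

\section{Programs}
\label{sec:programs}

\subsection{Programs and their runs}
A \emph{program} is a finite digraph $Q$ that has no closed walks of length $1$ or $2$ and comes with
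\begin{itemize}
\item an \emph{initial} vertex, and a \emph{final} vertex $\omega$ reachable from it;
\item a set of \emph{null} vertices, which includes every vertex reachable from the initial one in at most two steps;
\item a number $d(q)\in\{1,-1\}$ for each vertex $q$.
\end{itemize}
We also write $Q$ for the vertex set. For $k\ge1$, a \emph{$k$-run} consists of a walk $q_1,\dots,q_m$ starting at the initial vertex and numbers $a_1,\dots,a_m\in\{0,1,\dots,k\}$ such that
\[
a_i=0 \text{ if $q_i$ is null},\qquad a_i=k \text{ if } q_i=\omega,\qquad a_i=a_{i-3}+d(q_i) \text{ if } i>3.
\]
The run is \emph{accepting} if $q_m=\omega$, and $Q$ \emph{accepts} $k$ if it has an accepting $k$-run. Thus, a program has three registers, which start at $0$ and are updated in turn. Clearly, $m\ge k$ in an accepting $k$-run.

\subsection{Programs and counter machines}

\begin{proposition}
\label{prop:programs}
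The set of programs that accept all but finitely many positive integers is $\Sigma^0_2$-hard under many-one reductions.
\end{proposition}

\begin{proof}
A \emph{two-counter machine} has finitely many states and transitions between them. A transition does one of four things to each counter: increments it, decrements it, leaves it alone, or tests it for zero. It is applicable in its source state provided that the counters it decrements are positive and those it tests are zero.

It is $\Sigma^0_2$-complete to decide whether a given recursively enumerable set is finite \cite[Section IV.3]{Soare87}, and Turing machines can be effectively simulated, step by step, by deterministic two-counter machines \cite[Chapter 14]{Minsky67}. By simulating an enumeration of the set, we therefore get a two-counter machine with some transitions \emph{flagged} and with the following properties. When started with zero counters, it runs forever, having exactly one applicable transition at each moment. It performs flagged transitions finitely often if and only if the given set is finite.

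We convert this machine into a program whose registers hold twice the first counter, twice the second counter, and twice the number of transitions performed. For each transition $\tau$, take a path $\tau_1\to\tau_2\to\dots\to\tau_6$. Put $d(\tau_3)=d(\tau_6)=1$ and, for $j=1,2$,
\[
\bigl(d(\tau_j),d(\tau_{j+3})\bigr):=\begin{cases}
(1,1)&\text{if $\tau$ increments counter $j$},\\
(-1,-1)&\text{if $\tau$ decrements counter $j$},\\
(1,-1)&\text{otherwise}.
\end{cases}
\]
Make $\tau_{j+3}$ null if $\tau$ tests counter $j$. Add an edge $\tau_6\to\tau'_1$ whenever the target state of $\tau$ is the source state of $\tau'$. Add a path of three null vertices, the first of which is initial, and join the third to $\tau_1$ for every $\tau$ that leaves the starting state. Finally, add $\omega$, with edges $\tau_2\to\omega$ for all $\tau$ and $\tau_5\to\omega$ for all unflagged $\tau$. Let $d$ equal $1$ on these four new vertices. All closed walks have length divisible by $6$.

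Following the computation of the machine and leaving for $\omega$ in the middle of its $j$-th transition, we see that $2j-1$ is accepted for every $j\ge1$. An accepting $2j$-run must update the first two registers in full for exactly $j$ transitions, the last of which is unflagged. These transitions are applicable because the registers stay nonnegative and vanish at null vertices, so they are the first $j$ transitions of the computation. Conversely, no register exceeds $2j$ while these transitions are simulated. Hence $2j$ is accepted if and only if the $j$-th transition of the computation is unflagged.
\end{proof}

\section{The semiring of a program}
\label{sec:semiring}

In this section and the next, $Q$ is a fixed program and $\ell:=|Q|+12$.

Here is the idea of the construction. Short words will record facts about variables, for instance, that an arrow leads from one variable to another. For each $k$, our semiring will satisfy an inequality $\pi_k$ whose upper side records a path of length $k$. To deduce $\pi_k$ in steps of bounded size, one has to travel along the path and remember the vertex reached. This vertex can be remembered only as the last letter of a long word, and the only suitable long words that can be obtained from the upper side of $\pi_k$ are transcripts of accepting $k$-runs. So $\pi_k$ splits into small steps precisely when $Q$ accepts $k$.

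There are two difficulties. Our rules must survive multiplication and substitution, both of which garble short words, and they must describe the identities of a \emph{finite} semiring. We deal with these in Subsections~\ref{subsec:variety} and~\ref{subsec:finite}, respectively.

\subsection{Diagrams}
The \emph{labels} are the numbers $1,\dots,|Q|+4$. We write $\lsep,\lpos,\lzero,\ltop$ for $1,2,3,4$ and identify the remaining labels with the vertices of $Q$.

A \emph{diagram} is a finite set of variables divided into \emph{separators}, of which there is at least one, and \emph{ordinary} variables. Each variable carries a set of labels; for separators, this set is always $\{\lsep,\lzero\}$. Some ordered pairs of ordinary variables are joined by \emph{arrows}. The \emph{polynomial of the diagram} consists of
\begin{itemize}
\item[(H1)] all words of length $\ell$ in the variables of the diagram that have at most one occurrence of an ordinary variable;
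\item[(H2)] the words $t^jz$, where $t$ is a separator and $z$ is a variable with label $j$;
\item[(H3)] the words $x\,t^{\ell-2}y$, where $t$ is a separator and $x\to y$ is an arrow.
\end{itemize}
All these words are short, and those of type (H2) are the only ones of length less than $\ell$. We need the following diagrams.

The \emph{move diagram} has one separator $t$, ordinary variables $x,y$ labeled $\lpos$, and the arrow $x\to y$. Its polynomial is denoted by $\bM(t,x,y)$.

The \emph{finish diagram} has separators $t_1,\dots,t_\ell$, an ordinary variable $x$ labeled $\ltop$, and an ordinary variable $z_q$ labeled $q$ for each $q\in Q$. It has no arrows. Its polynomial is denoted by $\bR(t_1,\dots,t_\ell,x,\bar z)$. We use the same notation for the images of $\bM$ and $\bR$ under renamings, so their arguments need not be distinct.

A \emph{scheme} is a linear word $t_1y_1t_2y_2\cdots t_ry_r$, $r\ge2$, together with a diagram on its variables obtained as follows. The $t_j$ are separators and the $y_j$ are ordinary. Choose a walk $q_1,\dots,q_m$ in $Q$ that starts at the initial vertex and has $m=\lfloor r/2\rfloor$.
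\begin{itemize}
\item If $2i-1<r$, then $y_{2i-1}$ is labeled $q_i$.
\item If $2i<r$, then $y_{2i}$ is labeled $\lpos$; it is also labeled $\lzero$ if $q_i$ is null, and $\ltop$ if $q_i=\omega$. If moreover $i>3$, there is an arrow $y_{2i-6}\to y_{2i}$ when $d(q_i)=1$, and an arrow $y_{2i}\to y_{2i-6}$ when $d(q_i)=-1$.
\item Either $y_r$ is labeled $\lsep$ and $\lzero$, and the scheme is called \emph{idle}; or $r=2m+1$, $q_m=\omega$, $y_r$ is labeled $\lpos$ and $\lzero$, and the scheme is called \emph{accepting}.
\end{itemize}
Observe that $y_r$ always has the label $\lzero$ and meets no arrow.

A \emph{fragment of the scheme} is a factor $\bff$ of $\mk{t_1y_1\cdots t_ry_r}$. It contains a separator, so restricting the diagram of the scheme to the variables of $\bff$ gives a diagram, whose polynomial we denote by $\bH_\bff$. We say that a set $L$ of words \emph{licenses} the fragment $\bff\rho$ if $\bff$ is a fragment of a scheme and $\rho$ is a renaming with $\bH_\bff\rho\subseteq L$. (Renamings preserve marks.) If $\bg$ is a factor of $\bff$, then $\bH_\bg\subseteq\bH_\bff$. Hence factors of licensed fragments are licensed.

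\subsection{Models}
A \emph{model} is a pair $(L,D)$, where $L$ is a set of words and $D$ is a set of fragments, subject to the following conditions. In (M4) and (M5), the variables are arbitrary and need not be distinct, and the string $\bff$ may be empty.
\begin{itemize}
\item[(M1)] The set $D$ is closed.
\item[(M2)] A long word $\bu$ lies in $L$ if and only if $\mk{\bu}\in D$.
\item[(M3)] Every fragment licensed by $L$ lies in $D$.
\item[(M4)] If $\bff\,t\ter{x}\in D$ and $\bM(t,x,y)\subseteq L$, then $\bff\,t\ter{y}\in D$.
\item[(M5)] If $t_1\ter{x},\dots,t_\ell\ter{x}\in D$ and $\bR(t_1,\dots,t_\ell,x,\bar z)\subseteq L$, then $t_1\cdots t_\ell x\in L$.
\end{itemize}
We call $L$ the \emph{language} of the model. An inequality $\bw\preccurlyeq\bW$ is \emph{valid} if $\bW\subseteq L$ implies $\bw\in L$ for every model $(L,D)$.

\subsection{The variety of a program}
\label{subsec:variety}

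\begin{proposition}
\label{prop:variety}
There is a variety $\fV_Q$ of \ais{}s that satisfies precisely the valid inequalities.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theory}, it suffices to show that, for a model $(L,D)$, the preimage $L'$ given by~\eqref{eq:preimage} is the language of a model. An \emph{image} of a fragment is obtained by replacing each of its symbols $x$, $\ini{x}$, $\ter{x}$ with $\bu$, $\ini{(\bp\bu)}$, $\ter{(\bu\bs)}$, respectively, where $\bu\in x\varphi$ is chosen independently for each occurrence. Let $D'$ be the set of fragments all of whose images lie in $D$. We verify that $(L',D')$ is a model.

\smallskip

\emph{Conditions} (M1) \emph{and} (M2). An image of a factor is a factor of an image, so $D'$ contains the factors of its members. An image of $\bff\bv\bg$ has the form $\bff'\bv'\bg'$, where $\bff'\bv'$, $\bv'\bg'$, $\bv'\bv'$ are images of $\bff\bv$, $\bv\bg$, $\bv\bv$ and $|\bv'|\ge|\bv|$. So $D'$ admits splicing. The images of $\mk{\bu}$ are the strings $\mk{\bu'}$ with $\bu'\in\bp(\bu\varphi)\bs$, which gives (M2).

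\smallskip

The remaining conditions are treated in a common setting. Let $\bH$ be the polynomial of a diagram, and let $\bH\rho\subseteq L'$ for a renaming $\rho$. Choose a word substitution $\chi$ with $z\chi\in z\rho\varphi$ for every variable $z$ of the diagram. Then $\bp(\bH\chi)\bs\subseteq L$. For a fragment $\bg$ over the variables of the diagram, let $\bg^\chi$ be the image of $\bg\rho$ determined by these choices. Call a variable $z$ of the diagram \emph{stretched} if $|\bp(z\chi)\bs|>1$. If no variable is stretched, then $\bp,\bs$ are empty and $\chi$ acts as a renaming. On the other hand, if a word $\bu\in\bH$ of length $\ell$ contains a stretched variable, then $\bp(\bu\chi)\bs$ is a long word in $L$, and therefore
\begin{equation}
\label{eq:stretched}
\bg^\chi\in D \text{ for every factor $\bg$ of } \mk{\bu}.
\end{equation}
Call $\bg$ \emph{small} if it has at most three symbols, at most one occurrence of an ordinary variable, and at most one mark. Padding a small fragment $\bg$ to a word of type (H1) and applying~\eqref{eq:stretched}, we obtain the following.
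\begin{itemize}
\item[(a)] If $\bg$ contains a stretched variable, then $\bg^\chi\in D$.
\item[(b)] If $\bg$ consists of separators and the diagram has a stretched variable, then $\bg^\chi\in D$. (Include the stretched variable in the padding.)
\end{itemize}
In particular, if some variable is stretched, then $(t\chi)^2\in D$ for each separator $t$, so that we may splice at $t\chi$ in $D$.

\smallskip

\emph{Condition} (M3). Let $\bH=\bH_\bff$ for a fragment $\bff$ of a scheme. No variable is repeated in $\bff$, so every image of $\bff\rho$ has the form $\bff^\chi$. If no variable is stretched, then $L$ licenses $\bff^\chi$. Otherwise, cut $\bff$ at all its inner separators, keeping each such separator in both adjacent pieces. Every piece $\bg$ is small. If $\bg$ contains a stretched variable, then $\bg^\chi\in D$ by (a). If it does not, then $\bp,\bs$ are empty and $L$ licenses $\bg^\chi$, so again $\bg^\chi\in D$. Splicing the images of the pieces gives $\bff^\chi\in D$.

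\smallskip

\emph{Condition} (M4). Let $\bH=\bM(t,x,y)$ be the polynomial of the move diagram. For a suitable $\chi$, a given image of the conclusion of (M4) has the form $\bff'(t\ter{y})^\chi$. Then $\bff'(t\ter{x})^\chi$ is an image of the premise, so it lies in $D$. If no variable is stretched, apply (M4) in $(L,D)$. Otherwise,~\eqref{eq:stretched} with $\bu=x\,t^{\ell-2}y$ gives $(t\ter{y})^\chi\in D$. This suffices if $\bff'$ is empty, and if it is not, we splice with $\bff'(t\chi)\in D$.

\smallskip

\emph{Condition} (M5). Let $\bH$ be the polynomial of the finish diagram. Since the word $t_1\cdots t_\ell x$ is linear, we have to show that $\mk{t_1\cdots t_\ell x}^\chi\in D$ for every $\chi$, given that $(t_i\ter{x})^\chi\in D$ for all $i$. If no variable is stretched, apply (M5) in $(L,D)$. Otherwise, apply (b) to $\ini{t_1}t_2,\ t_2t_3,\dots,t_{\ell-1}t_\ell$ and splice their images with $(t_\ell\ter{x})^\chi$.
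\end{proof}

By (M1) and (M2), the inequality $\lambda_\ell$ is valid. So $\fV_Q$ is locally finite by Lemma~\ref{lem:locfin}.

\subsection{A finite generator}
\label{subsec:finite}

\begin{lemma}
\label{lem:collapse}
One can compute from $\ell$ a number $n$ such that, whenever $\bw\preccurlyeq\bW$ is not valid, neither is $\bw\theta\preccurlyeq\bW\theta$ for some renaming $\theta$ with at most $n$ values.
\end{lemma}

\begin{proof}
Let $(L,D)$ be a model with $\bW\subseteq L$ and $\bw\notin L$. If $\bw$ is short, put $Y:=\con(\bw)$. If $\bw$ is long, then $\mk{\bw}$ contains a window that is not in $D$; let $Y$ be the set of variables of this window. In either case, $|Y|\le\ell+1$.

Call variables $x,y\notin Y$ \emph{equivalent} if
\begin{align}
\ba x\bb\in L&\iff\ba y\bb\in L&&\text{for all possibly empty words $\ba,\bb$ over $Y$, $|\ba\bb|<\ell$},\label{eq:type1}\\
\bff\ter{x}\in D&\iff\bff\ter{y}\in D&&\text{for all windows $\bff\ter{x}$ with $\bff$ over $Y$}.\label{eq:type2}
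\end{align}
Each variable in $Y$ is equivalent only to itself. The number of classes is bounded by a number $n$ computable from $\ell$. Let $\theta$ send every variable to a fixed representative of its class.

Call a window \emph{bad} if it is not in $D$ and all its symbols, except perhaps a terminal one, are over $Y$. By~\eqref{eq:type2}, a window $\bg$ is bad if and only if $\bg\theta$ is bad. Let $D'$ be the set of all fragments without bad factors, and put
\[
L':=\{\bu\theta\mid\bu\in L\text{ is short}\}\cup\{\bu\mid\bu\text{ is long and }\mk{\bu}\in D'\}.
\]
Then $D\theta\subseteq D'$, whence $\bW\theta\subseteq L'$. The choice of $Y$ ensures that $\bw\theta\notin L'$. It remains to show that $(L',D')$ is a model. Condition (M2) holds by definition. For the others, note the following consequence of~\eqref{eq:type1}.
\begin{itemize}
\item[$(\dagger)$] A short word in $L'$ with at most one occurrence of a variable outside $Y$ belongs to $L$.
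\end{itemize}

\emph{Condition} (M1). Clearly, $D'$ contains the factors of its members. Suppose that splicing $\bff\bv,\bv\bg\in D'$ at $\bv$ creates a bad factor $\bff_0\bv\bg_0$. Then $\bv$ is over $Y$ and $|\bv|<\ell$, so $\bv\bv\in D'$. The windows in $\bv\bv$ are over $Y$ and are not bad, so they lie in $D$, and hence $\bv\bv\in D$. The windows $\bff_0\bv$ and $\bv\bg_0$ are not bad either, so they lie in $D$ as well. Thus $\bff_0\bv\bg_0\in D$, a contradiction.

\smallskip

\emph{Condition} (M3). It suffices to show that $L'$ licenses no bad window. Suppose that $\bff\rho$ is bad and $\bH_\bff\rho\subseteq L'$. The only variable of $\bff$ that $\rho$ can send outside $Y$ is the last variable of the scheme. It is ordinary and meets no arrow, so it occurs at most once in each word of $\bH_\bff$. By $(\dagger)$, we have $\bH_\bff\rho\subseteq L$, whence $\bff\rho\in D$, a contradiction.

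\smallskip

\emph{Condition} (M4). Let $\bff\,t\ter{x}\in D'$ and $\bM(t,x,y)\subseteq L'$. A bad factor of $\bff\,t\ter{y}$ would have the form $\bff_0t\ter{y}$ with $\bff_0t$ over $Y$. Since $x\,t^{\ell-2}y\in L'$, there are variables $x',y'$ equivalent to $x,y$, respectively, with $x't^{\ell-2}y'\in L$. The other words of $\bM(t,x',y')$ lie in $L$ by $(\dagger)$ and~\eqref{eq:type1}. The window $\bff_0t\ter{x}$ is not bad, so it lies in $D$. Applying~\eqref{eq:type2}, then (M4) in $(L,D)$ to $x',y'$, and~\eqref{eq:type2} again, we get $\bff_0t\ter{y}\in D$, a contradiction.

\smallskip

\emph{Condition} (M5). Suppose that the premises of (M5) hold in $(L',D')$, but $\mk{t_1\cdots t_\ell x}$ has a bad factor $\bg$. This factor covers at least one of the first $\ell$ places, and $t_i\in Y$ for each such place $i$. For every place $j\le\ell$ not covered by $\bg$, replace $t_j$ with one of these $t_i$. This does not affect $\bg$ and adds no words to $\bR(t_1,\dots,t_\ell,x,\bar z)$, so we may assume that $t_1,\dots,t_\ell\in Y$. The windows $t_i\ter{x}$ are not bad, so they lie in $D$. As the finish diagram has no arrows, $(\dagger)$ gives $\bR(t_1,\dots,t_\ell,x,\bar z)\subseteq L$. Now (M5) in $(L,D)$ yields $t_1\cdots t_\ell x\in L$, whence $\bg\in D$, a contradiction.
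\end{proof}

Let $\mS_Q$ be the free semiring of $\fV_Q$ on $n$ generators, with $n$ as in Lemma~\ref{lem:collapse}.

\begin{proposition}
\label{prop:generator}
The semiring $\mS_Q$ is finite and generates $\fV_Q$. Its addition and multiplication tables can be computed from $Q$.
\end{proposition}

\begin{proof}
The first sentence follows from local finiteness and Lemma~\ref{lem:collapse}. For the second, it suffices to decide validity, uniformly in $Q$: one then closes the set of generators under the two operations until no new elements appear.

Let $Y$ be the finite set of variables of a given inequality. Discarding from a model all words and fragments that are not over $Y$ leaves a model, so only models over $Y$ matter. Such a model is determined by its short words and its windows. Conversely, any set of short words over $Y$ and any factor-closed set of windows over $Y$ define a pair $(L,D)$: let $D$ consist of the fragments all of whose windows are in the given set, and use (M2) to define the long words of $L$. There are finitely many such pairs, and we have to recognize the models among them.

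Condition (M5) has finitely many instances over $Y$. Splicing, (M3), and (M4) need only be checked when the conclusion is a window, since every window in the conclusion of one of these rules either occurs in a premise or is itself a conclusion of the same rule. Finally, the windows of schemes can be listed together with their diagrams. Indeed, we may delete cycles of the underlying walk that lie strictly before the window, and end the scheme just after the window if the latter is not terminal. So walks with at most $2\ell$ vertices suffice.
\end{proof}

\section{Identities of the semiring of a program}
\label{sec:fbp}

\begin{theorem}
\label{thm:criterion}
The semiring $\mS_Q$ is finitely based if and only if the program $Q$ accepts all but finitely many positive integers.
\end{theorem}

The two directions are Propositions~\ref{prop:nfb} and~\ref{prop:fb} below. By Propositions~\ref{prop:variety} and~\ref{prop:generator}, the inequalities that hold in $\mS_Q$ are exactly the valid ones.

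\subsection{Path inequalities}
For $k\ge1$, the \emph{path diagram} has one separator $t$ and ordinary variables $x_0,\dots,x_k$, called \emph{positions}, and $z_q$ for $q\in Q$, called \emph{states}. Every position is labeled $\lpos$; in addition, $x_0$ is labeled $\lzero$ and $x_k$ is labeled $\ltop$. The state $z_q$ is labeled $q$. The arrows are $x_0\to x_1\to\dots\to x_k$. Let $\bW_k$ be the polynomial of this diagram.

\begin{lemma}
\label{lem:path}
\emph{(i)} The inequality $\pi_k\colon t^\ell x_k\preccurlyeq\bW_k$ is valid.

\emph{(ii)} If $Q$ accepts $k$, then $\bW_k$ licenses $\mk{\bh}$ for some word $\bh$ that ends with $tx_0$ and has length greater than $k$.
\end{lemma}

\begin{proof}
(i) An accepting scheme exists because $\omega$ is reachable. Its last two symbols show that $\bW_k$ licenses $t\ter{x_0}$. In a model $(L,D)$ with $\bW_k\subseteq L$, we thus have $t\ter{x_0}\in D$. Applying (M4) $k$ times gives $t\ter{x_k}\in D$, and (M5) gives $t^\ell x_k\in L$.

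(ii) For an accepting $k$-run, put $\bh:=tz_{q_1}tx_{a_1}\cdots tz_{q_m}tx_{a_m}tx_0$. Consider the accepting scheme on the walk $q_1,\dots,q_m$ and the renaming that takes its word to $\bh$. This renaming sends separators to $t$ and preserves labels and arrows. So it takes the polynomial of the scheme into $\bW_k$.
\end{proof}

\subsection{The nonfinitely based case}
For $0\le c<k$, let $\be_c:=x_ct^{\ell-2}x_{c+1}$ be the word of $\bW_k$ that records the arrow $x_c\to x_{c+1}$.

\begin{lemma}
\label{lem:cut}
If $Q$ does not accept $k$, then there is a set $L\supseteq\bW_k$ such that $t^\ell x_k\notin L$ and $L\setminus\{\be_c\}$ is the language of a model for every $c=0,\dots,k-1$.
\end{lemma}

\begin{proof}
Let $D_c$ consist of all fragments $\bff$ over the variables of the path diagram that satisfy the following conditions.
\begin{itemize}
\item[(C1)] After its terminal symbol, if any, is deleted, $\bff$ occurs in a string of the form $\ini{t}\,z\,t\,x\,t\,z\,t\,x\cdots$. Here each $x$ stands for an arbitrary position and each $z$ for an arbitrary state, except that the first $z$ is the state of the initial vertex.
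\item[(C2)] If $z_qtx_a$ is a factor of $\bff$, then $a=0$ when $q$ is null and $a=k$ when $q=\omega$. If $z_qtx_atz_{q'}$ is a factor, then $q\to q'$ is an edge of $Q$. If $x_a\bu z_qtx_b$ is a factor and $|\bu|=9$, then $b=a+d(q)$. (All symbols here are unmarked.)
\item[(C3)] If $\bff$ is terminal, then either it ends with $t\ter{t}$, or one of the strings $\bff$ and $z_\omega tx_bt\ter{x_a}$ is a suffix of the other for some $b$ and some $a\le c$.
\end{itemize}
Let $L_c$ consist of $\bW_k\setminus\{\be_c\}$ and all long words $\bu$ with $\mk{\bu}\in D_c$. We claim that $(L_c,D_c)$ is a model. Condition (M2) holds by definition.

A fragment lies in $D_c$ if and only if all its factors of length at most $13$ do. Hence $D_c$ contains the factors of its members and admits splicing at every word of length at least $12$. If $\bv\bv\in D_c$, then $|\bv|$ is divisible by $4$ in view of (C1). If $|\bv|$ were $4$ or $8$, then (C2) would give a closed walk of length $1$ or $2$ in $Q$. Thus $|\bv|\ge12$, and (M1) follows.

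Suppose that a renaming takes the polynomial of some diagram into $L_c$. The words of type (H2) show that it sends separators to $t$, and every labeled variable to a variable of the path diagram that carries all its labels. The words of type (H3) then show that an arrow between variables labeled $\lpos$ goes to an arrow $x_a\to x_{a+1}$ with $a\ne c$.

For a fragment of a scheme, these properties translate the definition of a scheme into (C1) and (C2). They also give (C3), because the last variable goes to $t$ if the scheme is idle and to $x_0$ if it is accepting. This proves (M3). In an instance of (M4), the move leads from some $x_a$ to $x_{a+1}$ with $a\ne c$. By (C3), $a\le c$, so $a+1\le c$ and the conclusion lies in $D_c$. In an instance of (M5), the variable labeled $\ltop$ must be $x_k$. Since $t\ter{x_k}\notin D_c$, condition (M5) holds vacuously. The claim is proved.

If a long word in $L_c$ ended with a position, then by (C1)--(C3) it would have the form $tz_{q_1}tx_{a_1}\cdots tz_{q_m}tx_{a_m}tx_a$ for an accepting $k$-run. There is no such run. Hence all long words in $L_c$ end with $tt$, and so the set of these words does not depend on $c$. Its union with $\bW_k$ is the required set $L$.
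\end{proof}

\begin{proposition}
\label{prop:nfb}
If infinitely many positive integers are not accepted by $Q$, then $\mS_Q$ is nonfinitely based.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is a finite basis for $\mS_Q$. By Lemma~\ref{lem:linear}, we may assume that it consists of inequalities with linear lower sides. Choose $k$ that is not accepted and exceeds the number of words in every upper side in $\Sigma$. Take the set $L$ from Lemma~\ref{lem:cut}, and let $\equiv$ be the relation of Lemma~\ref{lem:theory} for the family $\{L\}$.

Let $\bu\preccurlyeq\bU$ belong to $\Sigma$, and suppose that $\bp(\bU\varphi)\bs\subseteq L$. As $\bu$ is linear, every word in $\bu\varphi$ equals $\bu\chi$ for a word substitution $\chi$ with $x\chi\in x\varphi$ for all $x\in X$. The polynomial $\bp(\bU\chi)\bs$ lies in $L$ and has fewer than $k$ words, so it lies in $L\setminus\{\be_c\}$ for some $c$. The latter set is the language of a model, and the inequality $\bp(\bu\chi)\bs\preccurlyeq\bp(\bU\chi)\bs$ holds in $\mS_Q$ and is therefore valid. Hence $\bp(\bu\chi)\bs\in L$.

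We have shown that $\bu+\bU\equiv\bU$ for every inequality in $\Sigma$. By Lemma~\ref{lem:theory}, the same is true for every consequence of $\Sigma$, in particular for $\pi_k$. But $\bW_k\subseteq L$, whereas $t^\ell x_k\notin L$.
\end{proof}

\subsection{The finitely based case}
Let $L$ be any set of words. A fragment is \emph{native} to $L$ if it is a factor of $\mk{\bu}$ for a long word $\bu\in L$. Let $E(L)$ be the least set that admits splicing and contains all fragments native to $L$ or licensed by $L$. Induction on the number of splicings, with the description of the factors of $\bff\bv\bg$ from Subsection~\ref{subsec:fragments}, shows that $E(L)$ is closed. By (M1)--(M3),
\begin{equation}
\label{eq:sound}
\text{if $\bu$ is long and } \mk{\bu}\in E(\bW), \text{ then } \bu\preccurlyeq\bW \text{ is valid}.
\end{equation}
Clearly, the fragments in $E(\bW)$ involve only variables that occur in $\bW$.

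\begin{lemma}
\label{lem:exit}
Every fragment in $E(L)$ is a prefix of a terminal fragment in $E(L)$.
\end{lemma}

\begin{proof}
This is obvious for native fragments. It is preserved by splicing: if $\bff\bv\bg$ is obtained by splicing at $\bv$ and $\bv\bg\bh\in E(L)$, then $\bff\bv\bg\bh\in E(L)$.

It remains to consider a licensed fragment $\bff\rho$, where $\bff$ is a nonterminal fragment of a scheme $t_1y_1\cdots t_ry_r$. Then $\bff$ ends with $y_{i-1}$ or $t_i$ for some $i$ with $2\le i\le r$. Turn $t_1y_1\cdots t_iy_i$ into an idle scheme by giving $y_i$ the label set $\{\lsep,\lzero\}$ and removing its arrows. In this scheme, $\bff$ has the same diagram and extends to a terminal fragment $\bff'$. The one or two added variables have the labels of a separator and meet no arrows. So replacing them with a separator $t$ of $\bff$ takes $\bH_{\bff'}$ into $\bH_\bff$. If we let $\rho$ send the added variables to $t\rho$, then $\bH_{\bff'}\rho\subseteq L$, and $L$ licenses $\bff'\rho$.
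\end{proof}

\begin{proposition}
\label{prop:fb}
If $Q$ accepts all but finitely many positive integers, then $\mS_Q$ is finitely based.
\end{proposition}

\begin{proof}
Choose $k_0\ge\ell$ such that $Q$ accepts every $k\ge k_0$. Let $K$ be the number of windows over a set of $\ell+1$ variables, and put $N:=\ell(2K+k_0+2)$. By Birkhoff's theorem, it is enough to deduce all valid inequalities from the identities of $\mS_Q$ in at most $N$ variables.

Fix a polynomial $\bU$, and let $L$ be the set of all words $\bu$ such that $\bu\preccurlyeq\bU$ follows from these identities. Then $\bU\subseteq L$, and $L$ has the following property.
\begin{itemize}
\item[$(*)$] If $\bu\preccurlyeq\bW$ is a valid inequality in at most $N$ variables and $\sigma$ is a word substitution with $\bW\sigma\subseteq L$, then $\bu\sigma\in L$.
\end{itemize}
We show in four steps that $L$ is the language of a model. It then contains $\bw$ whenever $\bw\preccurlyeq\bU$ is valid, as required.

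\begin{step}
If $\bw$ is long and $\mk{\bw}\in E(L)$, then $\bw\in L$.
\end{step}

We prove by induction that every prefix $\bff$ of $\mk{\bw}$ with at least $\ell+1$ symbols is a prefix of $\mk{\bw'}$ for some $\bw'\in L$. For $\bff=\mk{\bw}$, this is the claim. Let $\bg$ be the suffix of $\bff$ of length $\ell+1$, and let $Y$ be the set of its variables. We build a polynomial $\bW$ and a word substitution $\sigma$ that fixes each variable in $Y$ and satisfies $\bW\sigma\subseteq L$.
\begin{itemize}
\item Put into $\bW$ all short words of $L$ that are over $Y$.
\item For each window over $Y$ that is native to $L$, choose a long word $\bp\bh\bs\in L$ in which the window occupies the place of $\bh$. Here $\bp,\bs$ may be empty. Replace $\bp$ and $\bs$ with linear words in new variables, of lengths $\min\{|\bp|,\ell\}$ and $\min\{|\bs|,\ell\}$. The resulting word is still long. Put it into $\bW$, and define $\sigma$ on the new variables so as to restore $\bp$ and $\bs$.
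\item If $\bff\ne\bg$, write $\bff=\ini{\bu_0}\bv a$, where $\bv a=\bg$ and $|\bv|=\ell$. By induction, $\bu_0\bv\bu_1\in L$ for some word $\bu_1$. Put $y\bv y'$ into $\bW$, where $y,y'$ are new, and let $y\sigma:=\bu_0$ and $y'\sigma:=\bu_1$.
\end{itemize}
The polynomial $\bW$ has at most $\ell+3+2\ell K\le N$ variables.

The premises of a splicing, including the square $\bv\bv$ if one is used, involve only variables of its conclusion. Hence $\bg\in E(L)$ is obtained by splicing from native and licensed fragments over $Y$. The licensed ones are also licensed by $\bW$. The native ones lie in $E(\bW)$, because their windows are native to $\bW$. Therefore $\bg\in E(\bW)$.

By Lemma~\ref{lem:exit}, $\bg$ is a prefix of a terminal fragment $\bg'\in E(\bW)$. If $\bff=\bg$, define the long word $\bu$ by $\mk{\bu}=\bg'$. Otherwise, define it by $\mk{\bu}=\ini{y}\bg'$; this fragment is obtained by splicing $\ini{y}\bv$ and $\bg'$ at $\bv$. In both cases $\mk{\bu}\in E(\bW)$, so $\bu\sigma\in L$ by~\eqref{eq:sound} and $(*)$. By construction, $\bff$ is a prefix of $\mk{\bu\sigma}$.

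\begin{step}
If $\bu tx\in L$ is long and $\bM(t,x,y)\subseteq L$, then $\bu ty\in L$.
\end{step}

By (M2) and (M4), the inequality
\[
y_1\cdots y_{\ell-1}ty\preccurlyeq y_1\cdots y_{\ell-1}tx+\bM(t,x,y)
\]
with new variables $y_1,\dots,y_{\ell-1}$ is valid. Since $|\bu|\ge\ell-1$, we can apply $(*)$.

\smallskip

Now let $D$ consist of $E(L)$ and all fragments $\bff\,t\ter{x}$ for which there are variables $x_0,\dots,x_k=x$, $k\ge0$, not necessarily distinct, with
\begin{equation}
\label{eq:chain}
\bff\,t\ter{x_0}\in E(L)\quad\text{and}\quad\bM(t,x_j,x_{j+1})\subseteq L\ \text{ for } 0\le j<k.
\end{equation}

\begin{step}
The pair $(L,D)$ satisfies (M1)--(M4).
\end{step}

Conditions (M3) and (M4) are immediate, and (M2) follows from Steps 1 and 2. A factor of a fragment $\bff\,t\ter{x}$ as in~\eqref{eq:chain} either is a factor of $\bff\,t\ter{x_0}$ or arises from one by the same moves. So $D$ contains the factors of its members. In a splicing of $\bff\bv$ and $\bv\bg$, the fragments $\bff\bv$ and $\bv\bv$ are not terminal, so they lie in $E(L)$ if they lie in $D$. Moves change only the last symbol of $\bv\bg$, which is outside $\bv$. We may therefore splice in $E(L)$ first and make the moves afterwards. This proves (M1).

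\begin{step}
The pair $(L,D)$ satisfies (M5).
\end{step}

Let $t_1\ter{x},\dots,t_\ell\ter{x}\in D$ and $\bR:=\bR(t_1,\dots,t_\ell,x,\bar z)\subseteq L$. Fix $i$, write $t:=t_i$, and take $x_0,\dots,x_k=x$ as in~\eqref{eq:chain} with $\bff$ empty. Splicing produces only fragments of length at least three, so $t\ter{x_0}$ is native to $L$ or licensed by $L$.

Suppose that it is licensed and $k\ge k_0$. The last variable of every scheme is labeled $\lzero$, so $t^{\lzero}x_0\in L$. Rename the variables of the path diagram as our present $t,x_0,\dots,x_k,\bar z$. Every word of $\bW_k$ then becomes $t^{\lzero}x_0$, a word of some $\bM(t,x_j,x_{j+1})$, or a word of $\bR$. So the renamed copy of $\bW_k$ lies in $L$. Since $Q$ accepts $k$ and $k\ge\ell$, Lemma~\ref{lem:path}(ii) shows that $L$ licenses $\mk{\bh}$ for a long word $\bh$ ending with $tx_0$. By Step 1, $\bh\in L$. Thus $t\ter{x_0}$ is native to $L$.

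Only two cases remain, and in each we define a polynomial $\bV_i$.
\begin{itemize}
\item The fragment $t\ter{x_0}$ is native. By Step 2, $L$ contains a long word $\bu tx$. Let $\bV_i:=y_1\cdots y_{\ell-1}tx$, with new variables $y_1,\dots,y_{\ell-1}$ for each $i$, and let $\sigma$ take $y_1\cdots y_{\ell-1}$ to $\bu$.
\item The fragment $t\ter{x_0}$ is licensed and $k<k_0$. Let $\bV_i$ consist of all short words of $L$ over $\{t,x_0,\dots,x_k\}$.
\end{itemize}
Let $\sigma$ fix all other variables. In either case, a model whose language contains $\bV_i$ has $t_i\ter{x}$ among its fragments. By (M5), the inequality
\[
t_1\cdots t_\ell x\preccurlyeq\bR+\bV_1+\dots+\bV_\ell
\]
is valid. It has at most $2\ell+\ell k_0\le N$ variables, and $\sigma$ takes its upper side into $L$. Hence $t_1\cdots t_\ell x\in L$ by $(*)$.
\end{proof}

\section{Undecidability}
\label{sec:undecidability}

\subsection{Varieties}
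As inputs to algorithms, finite semirings are given by their addition and multiplication tables.

\begin{theorem}
\label{thm:main}
The set of finitely based finite \ais{}s is $\Sigma^0_2$-hard under many-one reductions. In particular, it is undecidable whether a finite \ais{} is finitely based, and neither the finitely based nor the nonfinitely based finite \ais{}s form a recursively enumerable set.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:generator} and Theorem~\ref{thm:criterion}, the map $Q\mapsto\mS_Q$ reduces the set in Proposition~\ref{prop:programs} to the set in question. A $\Sigma^0_2$-hard set lies in neither $\Sigma^0_1$ nor $\Pi^0_1$.
\end{proof}

The same conclusion holds, of course, for every larger class, such as that of all finite semirings. It also follows that, for any recursively axiomatized theory whose arithmetical theorems are true, some finite \ais{} is finitely based without this being provable in the theory, and likewise for the nonfinitely based ones.

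\subsection{Pseudovarieties}
For a finite \ais{} $\mS$, the \emph{pseudovariety} $\pvar\mS$ consists of the finite members of the variety $\var\mS$ generated by $\mS$. We call it \emph{finitely based} if it is the class of all finite \ais{}s satisfying some finite set of identities. This property can be located exactly in the arithmetical hierarchy, and so can the ordinary finite basis property in the presence of one of the inequalities $\lambda_\ell$.

\begin{theorem}
\label{thm:complete}
The following sets are $\Sigma^0_2$-complete:

\emph{(i)} the set of finite \ais{}s $\mS$ such that $\pvar\mS$ is finitely based;

\emph{(ii)} the set of finitely based finite \ais{}s that satisfy $\lambda_\ell$ for some $\ell$.
\end{theorem}

\begin{proof}
One can decide whether a finite \ais{} $\mT$ lies in $\var\mS$: this happens exactly when $\mT$ is a homomorphic image of the free semiring of $\var\mS$ on $|\mT|$ generators, which is finite and computable. The set in (i) is described by the condition that, for some finite set $\Sigma$ of identities of $\mS$, every finite $\mT$ satisfying $\Sigma$ lies in $\var\mS$. So it belongs to $\Sigma^0_2$.

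Suppose that $\mS$ satisfies $\lambda_\ell$ and that $\Sigma$ is as above. By Lemma~\ref{lem:locfin}, the variety defined by $\Sigma\cup\{\lambda_\ell\}$ is generated by its finite members, so it equals $\var\mS$. Thus a finite \ais{} that satisfies $\lambda_\ell$ is finitely based if and only if its pseudovariety is. It follows that the set in (ii) also belongs to $\Sigma^0_2$. Since each $\mS_Q$ satisfies some $\lambda_\ell$, the reduction $Q\mapsto\mS_Q$ shows that both sets are $\Sigma^0_2$-hard.
\end{proof}

\begin{corollary}
There is no computable function $b$ such that every finitely based \ais{} with $s$ elements has an identity basis in at most $b(s)$ variables.
\end{corollary}

\begin{proof}
Otherwise, Birkhoff's theorem would let us compute from $Q$ a finite set $\Sigma$ of identities of $\mS_Q$ that is a basis whenever $\mS_Q$ is finitely based. By the preceding proof, $\mS_Q$ would be finitely based exactly when every finite \ais{} satisfying $\Sigma$ lies in $\var\mS_Q$. This is a $\Pi^0_1$ condition, contrary to Proposition~\ref{prop:programs} and Theorem~\ref{thm:criterion}.
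\end{proof}

\section{Related results and open questions}
\label{sec:conclusion}

\subsection{Semiring identities vs. semigroup identities}
The finite basis property of an \ais{} is known to be independent of that of its multiplicative semigroup; see~\cite{JRZ22} for one direction and~\cite{GV26,RYZ26} for the other. The undecidability in Theorem~\ref{thm:main} is likewise due to addition: the identities of the multiplicative semigroup of $\mS_Q$ depend only on the number of vertices of $Q$. Indeed, the complement of a single short word is the language of a model, so a short word equals no other word in $\mS_Q$. For long words $\bu,\bv$, the inequality $\bu\preccurlyeq\bv$ is valid if and only if $\mk{\bu}\in E(\{\bv\})$, because (M3)--(M5) are vacuous in the absence of short words. The set $E(\{\bv\})$ depends only on $\bv$ and $\ell$.

\subsection{Sources of the method}
The general plan, in which a successful computation supplies the means to dispose of an infinite family of identities, goes back to McKenzie~\cite{McK96}. We use neither his algebras nor his theorem. Our reduction is closer in spirit to the proof by Gaifman, Mairson, Sagiv, and Vardi~\cite{GMSV93} that boundedness of Datalog programs is undecidable, where a counter machine is run along a path stored in a database. The term `splicing' is Head's~\cite{Head87}, and the connection between splicing at all sufficiently long factors and strictly locally testable languages is due to de Luca and Restivo~\cite{dLR80}. Merging variables of the same type, as in Lemma~\ref{lem:collapse}, is a standard device; for recent uses with \ais{}s, see~\cite{Wang26,Wu26}. What makes these ideas compatible with associativity and distributivity here is the combination of the words (H1) with splicing at squares.

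\subsection{Open problems}
1. By~\cite{GV26}, the two series of Catalan semirings generate the varieties defined by $xy\preccurlyeq x$, $yx\preccurlyeq x$ and by $x\preccurlyeq xy$, $x\preccurlyeq yx$. All finite members of the first are finitely based~\cite{Wu26}, while the second has finite members of both kinds \cite[Subsection 6.3]{GV26}. Is the finite basis property decidable for the finite members of the second variety? In each of them, every word equals a sum of words of bounded length, so our way of storing computations in long words is not available. The same question can be asked for nilpotent and for commutative \ais{}s.

2. We have worked in the signature $\{+,\cdot\}$, and our proofs use the fact that substitutions can neither erase variables nor delete summands. Does Theorem~\ref{thm:main} remain true for \ais{}s with the constants $0$ and $1$ in the signature?

\begin{thebibliography}{99}

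\bibitem{BS81}
S. Burris, H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{dLR80}
A. de Luca, A. Restivo, A characterization of strictly locally testable languages and its application to subsemigroups of a free semigroup, \emph{Inform. Control} \textbf{44} (1980), 300--319.

\bibitem{Dol07}
I. Dolinka, A nonfinitely based finite semiring, \emph{Internat. J. Algebra Comput.} \textbf{17} (2007), 1537--1551.

\bibitem{GMSV93}
H. Gaifman, H. Mairson, Y. Sagiv, M. Y. Vardi, Undecidable optimization problems for database logic programs, \emph{J. ACM} \textbf{40} (1993), 683--713.

\bibitem{GV26}
S. V. Gusev, M. V. Volkov, Catalan semirings, arXiv preprint, version of October 2026.

\bibitem{Head87}
T. Head, Formal language theory and DNA: an analysis of the generative capacity of specific recombinant behaviors, \emph{Bull. Math. Biol.} \textbf{49} (1987), 737--759.

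\bibitem{JRZ22}
M. Jackson, M. Ren, X. Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, \emph{J. Algebra} \textbf{611} (2022), 211--245.

\bibitem{Kruse73}
R. L. Kruse, Identities satisfied by a finite ring, \emph{J. Algebra} \textbf{26} (1973), 298--318.

\bibitem{KP05}
M. Ku\v{r}il, L. Pol\'ak, On varieties of semilattice-ordered semigroups, \emph{Semigroup Forum} \textbf{71} (2005), 27--48.

\bibitem{Lvov73}
I. V. L'vov, Varieties of associative rings. I, \emph{Algebra i Logika} \textbf{12} (1973), 269--297.

\bibitem{McK70}
R. McKenzie, Equational bases for lattice theories, \emph{Math. Scand.} \textbf{27} (1970), 24--38.

\bibitem{McK96}
R. McKenzie, Tarski's finite basis problem is undecidable, \emph{Internat. J. Algebra Comput.} \textbf{6} (1996), 49--104.

\bibitem{Minsky67}
M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

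\bibitem{OP64}
S. Oates, M. B. Powell, Identical relations in finite groups, \emph{J. Algebra} \textbf{1} (1964), 11--39.

\bibitem{Four26}
M. Ren, M. Yue, M. Yuan, S. Lyu, C. Yang, T. Yu, The finite basis problem for additively idempotent semirings of order four, IV, arXiv:2609.32152 (2026).

\bibitem{RYZ26}
M. Ren, M. Yue, Y. Zhou, Inherently nonfinitely based additively idempotent semirings, arXiv:2609.27641 (2026).

\bibitem{Soare87}
R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Wang26}
A. Wang, The finite basis problem for five-element additively idempotent semirings, arXiv:2611.35396 (2026).

\bibitem{WW25}
A. Wang, L. Wang, On the variety generated by all semirings of order two, arXiv:2507.08381 (2025).

\bibitem{WYW26}
L. Wang, Q. Yin, A. Wang, The strong nonfinite basis property of $S_7$, arXiv:2610.13980 (2026).

\bibitem{Wu26}
H. Wu, Every finite incline is finitely based, arXiv:2611.30129 (2026).

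\bibitem{YS26}
M. Yue, X. Shao, Strong nonfinite basability of the three-element flat semiring $S_7$, arXiv:2610.14068 (2026).

\bibitem{Zhao20}
X. Zhao, M. Ren, S. Crvenkovi\'c, Y. Shao, P. Dapi\'c, The variety generated by an ai-semiring of order three, \emph{Ural Math. J.} \textbf{6} (2020), no.~2, 117--132.

\end{thebibliography}

\end{document}
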